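# How stubborn is a nonnegative ternary sextic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonnegative form is *stubborn* if none of its odd powers is a sum of squares. Blekherman, Kozhasov and Reznick proved that extremal ternary sextics that are not sums of squares are stubborn. We prove a sharp quantitative version. The distance from any stubborn ternary sextic to the forms whose $k$-th power is a sum of squares has order exactly $k^{-\mu}$ for odd $k$, where $\mu$ is an explicit function of the real singularities. For the forms of Robinson, Choi–Lam, Motzkin and Stengle, $\mu=2,4,6,12$. In any degree and number of variables, we show that $P^k$ is a sum of squares once $k\ge C\sqrt{\max P/\min P}$, with extrema taken on the sphere. Outside Hilbert's cases this order is optimal, and every odd number is the least admissible odd exponent of some form.

## 1. Introduction

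An odd power that is a sum of squares certifies the nonnegativity of a form. Every strictly positive form has such a certificate [Sch12], while some forms with real zeros have none [St79, BKR]. Stubbornness is therefore destroyed by arbitrarily small perturbations. In this paper we find how large a perturbation must be for a given exponent to work.

We use the notation of [BKR]. Thus $F_{n,d}$ is the space of real forms of even degree $d$ in $n$ variables, $P_{n,d}\supseteq\Sigma_{n,d}$ are the cones of nonnegative forms and of sums of squares, and $\Delta_{n,d}=P_{n,d}\setminus\Sigma_{n,d}$. By Hilbert's theorem, $\Delta_{n,d}\ne\emptyset$ exactly when $n\ge3,d\ge6$ or $n\ge4,d\ge4$. Let $\|F\|$ be the maximum of $|F|$ on the unit sphere, and let $\sigma=(X_1^2+\dots+X_n^2)^{d/2}$. For odd $k$ put
$$\Sigma_{n,d}(k)=\{P\in P_{n,d}:P^k\in\Sigma_{n,kd}\},\qquad \beta_k(P)=\min\{\varepsilon\ge0:P+\varepsilon\sigma\in\Sigma_{n,d}(k)\}.$$
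Up to a factor bounded in terms of $(n,d)$, the number $\beta_k(P)$ is the distance from $P$ to $\Sigma_{n,d}(k)$; see Subsection 2.1.

A form $P\in\Delta_{3,6}$ has finitely many real zeros. Let $\delta_1\ge\delta_2\ge\cdots$ be their delta invariants, with $\delta_2=0$ if there is only one zero. Put $\delta(P)=\sum\delta_i$. Then $\delta(P)\le10$, with equality if $P$ is *extremal*, that is, spans an extreme ray of $P_{3,6}$ [BKR, Lemma 23].

The main theorem of [BKR] says that $\beta_k(P)>0$ for all odd $k$ when $P\in\Delta_{3,6}$ is extremal. Baldi, Blekherman, Kozhasov, Plaumann, Reznick and Sinn [B+] later showed that $P\in\Delta_{3,6}$ is stubborn if and only if $\delta(P)\ge9$. These statements give no rate for $\beta_k(P)$. Our main result gives its exact order for every stubborn sextic.

**Theorem 1.** *Let $P\in\Delta_{3,6}$ with $\delta(P)\ge9$, and set*
$$\mu=\begin{cases}\max(\delta_1,2\delta_2)&\text{if }\delta(P)=10,\\ 2\delta_1&\text{if }\delta(P)=9.\end{cases}$$
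*There are $c,C>0$, depending on $P$, such that $c\,k^{-\mu}\le\beta_k(P)\le C\,k^{-\mu}$ for all odd $k$.*

In particular, an extremal $P\in\Delta_{3,6}$ is the center of a ball of radius $c'k^{-\mu}$ in which no form has a sum of squares as its $k$-th power, and this radius is optimal up to a constant. For the four sextics studied in [BKR] we obtain the following.

**Corollary 2.** *The orders of $\beta_k$ are as follows.*

| form | $(\delta_1,\delta_2,\dots)$ | order of $\beta_k$ |
|---|---|---|
| Robinson $R$ | $(1,1,1,1,1,1,1,1,1,1)$ | $k^{-2}$ |
| Choi–Lam $S$ | $(2,2,2,1,1,1,1)$ | $k^{-4}$ |
| Motzkin $M$ | $(3,3,1,1,1,1)$ | $k^{-6}$ |
| Stengle $T$ | $(6,3)$ | $k^{-12}$ |

The order $k^{-2}$ is the worst possible in every degree and number of variables.

**Theorem 3.** *There is $C=C(n,d)$ such that, for every strictly positive $P\in F_{n,d}$, the power $P^k$ is a sum of squares whenever*
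$$k\ \ge\ C\sqrt{\max\nolimits_{|X|=1}P\,\big/\min\nolimits_{|X|=1}P}.$$
*Consequently $\beta_k(P)\le C'(n,d)\|P\|k^{-2}$ for all $P\in P_{n,d}$ and odd $k$. If $\Delta_{n,d}\ne\emptyset$, there are $P\in P_{n,d}$ and $c>0$ with $\beta_k(P)\ge ck^{-2}$ for all odd $k$.*

It is observed in [BKR] that the chain of cones $\Sigma_{3,6}(k)$ increases infinitely often, and its authors expect it to increase at every step. We confirm this.

**Theorem 4.** *If $\Delta_{n,d}\neq\emptyset$, then $\Sigma_{n,d}(k-2)\subsetneq\Sigma_{n,d}(k)$ for every odd $k\ge3$.*

Several ingredients come from earlier work. Restriction to a cubic goes back to Stengle [St79]. The role of $2$-torsion and of weak del Pezzo surfaces in this problem was established in [B+]. The convexity step of Proposition 7 is Blekherman's [Bl]. Chebyshev polynomials were used for degree bounds of square-root type in [St96]. The new points are a lower bound by the periods of a cubic that moves with the perturbation, and a way to trade a multiplier for a power of the form itself.

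## 2. Preliminaries

Positive constants $c,C$ may change from line to line.

### 2.1. Sums of squares

The following is a variant of an identity in [BKR, Section 5].

**Lemma 5.** *Let $k$ be odd, and let $F,G$ be elements of the same degree in a graded $\mathbb R$-algebra. If $G$ is a sum of squares, so is $(F+G)^k-F^k-2^{1-k}G^k$.*

*Proof.* The minimum of $(x+1)^k-x^k$ is $2^{1-k}$, attained at $x=-1/2$. Hence $(x+y)^k-x^k-2^{1-k}y^k$ is $y$ times a nonnegative binary form, and such a form is a sum of squares. ∎

In particular $\Sigma_{n,d}(k)+\Sigma_{n,d}\subseteq\Sigma_{n,d}(k)$. Since $\sigma$ is interior to $\Sigma_{n,d}$, the form $P-F+C\|P-F\|\sigma$ is always a sum of squares, for a suitable $C=C(n,d)$. Therefore
$$\operatorname{dist}(P,\Sigma_{n,d}(k))\le\beta_k(P)\le C\operatorname{dist}(P,\Sigma_{n,d}(k)).$$

**Theorem 6** (Scheiderer).

*(a) [Sch12, Theorem 4.1] Let $Y$ be an integral projective real surface with Zariski dense real points, and let $\mathcal L$ be ample. If $g\in H^0(Y,\mathcal L^2)$ is strictly positive on $Y(\mathbb R)$, then $g^N$ is a sum of squares of sections of $\mathcal L^N$ for all large $N$.*

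*(b) [Sch06, Sections 2–3] Let $U$ be an affine real surface with $U(\mathbb R)$ compact. If $g\in\mathbb R[U]$ is nonnegative on $U(\mathbb R)$ and has finitely many real zeros, all at nonsingular points of $U$, then $g$ is a sum of squares in $\mathbb R[U]$.*

### 2.2. Curves of genus one

Let $E$ be a smooth real plane cubic or a smooth real intersection of two quadrics in $\mathbb P^3$, with $E(\mathbb R)\ne\emptyset$. Write $\mathcal H$ for the hyperplane class. The homogeneous coordinate ring satisfies $\mathbb R[E]_N=H^0(E,N\mathcal H)$. Its cones of sums of squares are closed, since $E(\mathbb R)$ is Zariski dense.

Fix a nonzero real holomorphic differential $\omega$. The flow of the dual vector field is an action $x\mapsto x+w$ of $\mathbb C$ on $E(\mathbb C)$, compatible with conjugation. Its kernel is the period lattice $\Lambda$. By Abel's theorem, $w\mapsto[x+w]-[x]$ identifies $\mathbb C/\Lambda$ with $\operatorname{Pic}^0(E_{\mathbb C})$. Let $\lambda$ be the least positive number with $i\lambda\in\Lambda$.

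**Proposition 7.** *Let $F\in\mathbb R[E]_{2N}$ be a sum of squares with divisor*
$$\sum_j\big([x_j+iy_j]+[x_j-iy_j]\big),\qquad x_j\in E(\mathbb R),\quad y_j>0.$$
*If $\sum_j[x_j]\not\sim N\mathcal H$, then $\sum_jy_j\ge\lambda/2$.*

*Proof.* By Abel's theorem, the class $\theta=N\mathcal H-\sum[x_j]$ has order two. Suppose that $\sum y_j<\lambda/2$.

Choose a continuous family of real sections $F_t$, $0\le t\le1$, with $F_1=F$ and with zeros $x_j\pm ity_j$. For $t>0$ these zeros are not real, because $0<2ty_j<\lambda$. By continuity $F_t$ is then positive on $E(\mathbb R)$. The section $F_0$ is not a sum of squares, since each nonzero section being squared would have divisor $\sum[x_j]$. So for some $t\in(0,1]$, the section $F_t$ lies on the boundary of the cone of sums of squares.

Let $\ell$ span an extreme ray of the dual cone, with $\ell(F_t)=0$. Let $W\subset\mathbb R[E]_N$ be the kernel of the positive semidefinite form $(g,h)\mapsto\ell(gh)$. Then $F_t$ is a sum of squares of elements of $W$, so $W$ has no real base point.

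If a functional $\ell'$ vanishes on $W\cdot\mathbb R[E]_N$, then $\ell\pm\eta\ell'$ lies in the dual cone for small $\eta$. Hence $\ell'$ is proportional to $\ell$. At a nonreal base point of $W$, the real and imaginary parts of evaluation would be two independent such functionals. Thus $W$ has no base point, and it contains two elements $g,h$ without common zeros.

The ring $\mathbb R[E]/(g,h)$ is an Artinian complete intersection with socle in degree $2N$. So $\ell$ induces a nondegenerate pairing on its part of degree $N$, which gives $W=\operatorname{span}(g,h)$. It follows that $F_t$ is a sum of two squares, say $F_t=H\bar H$.

The divisor of $H$ is $\sum[x_j\pm ity_j]$ for some choice of signs. Therefore $\theta$ is represented by $iw$, where $w=t\sum\pm y_j$. As $\theta$ has order two, $2iw$ is a nonzero period. This contradicts $|w|<\lambda/2$. ∎

An odd multiple of $\theta$ equals $\theta$. So if $F$ has a divisor as in the proposition, with $\theta\neq0$, and only $F^k$ is assumed to be a sum of squares for some odd $k$, then
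$$k\sum_jy_j\ \ge\ \lambda/2.\tag{2.1}$$

**Corollary 8.** *Let $F,G\in\mathbb R[E]_{2N}$ be nonnegative on $E(\mathbb R)$. Assume that $F$ is not a square, that all its zeros are real and of order two, and that $G$ is positive at them. There is $c>0$ such that $(F+\varepsilon G)^k$ is not a sum of squares when $k$ is odd and $0<\varepsilon<ck^{-2}$.*

*Proof.* For small $\varepsilon$, each zero $x_j$ of $F$ splits into $x_j(\varepsilon)\pm iy_j(\varepsilon)$, where $x_j(\varepsilon)\to x_j$ and $0<y_j(\varepsilon)=O(\sqrt\varepsilon)$. The class $N\mathcal H-\sum[x_j]$ is nonzero because $F$ is not a square, and it stays nonzero by continuity. Apply (2.1). ∎

### 2.3. Trading a multiplier for a power

**Lemma 9.** *Let $l$ be odd and $L\ge1$. There are $r,s\in\mathbb R[y]$ with $\deg r\le C(l)\sqrt L$, $\deg s=2\deg r+l$ and $s\ge0$ on $(-\infty,L]$, such that*
$$1=r^2(1+y^l)+r^2y^{2l}+s\,y^l.\tag{2.2}$$

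*Proof.* Let $N=\lceil\pi\sqrt L\rceil$. Define a polynomial $q$ of degree $N-1$ by
$$q(L\sin^2\phi)=\Big(\frac{\sin N\phi}{N\sin\phi}\Big)^2.$$
Its roots are positive and $q(0)=1$. Recall that $N^2\csc^2N\phi=\sum_{j=0}^{N-1}\csc^2(\phi+j\pi/N)$. One of the angles with $j\ne0$ lies within $\pi/N$ of a multiple of $\pi$. Hence $1/q\ge1+(N/\pi)^2\sin^2\phi$, and so
$$0\le q(y)\le 1/(1+y)\quad\text{on }[0,L].$$
In particular $q'(0)\le-1$. Since the roots are positive, $q(y)\ge1-y$ for $y\le0$.

Choose an integer $a=a(l)\geq1$ such that $\big(1-(y/(1+y))^l\big)^a\le1/(1+y^l)$ for all $y\ge0$. This is possible because the ratio
$$\log(1+y^l)\big/\big|\log\big(1-(y/(1+y))^l\big)\big|$$
has finite limits $1$ and $l$ at $0$ and $\infty$. Put $r=(1-(1-q)^l)^a$ and $x=y^l$.

On $[0,L]$ we have $0\le r\le1/(1+x)$, so $r^2(1+x+x^2)\le1$. For $y\le0$ we have $r\ge1-x$, so $r^2(1+x+x^2)\ge(1-x)(1-x^3)\ge1$. Also $r\equiv1\pmod{y^l}$. Thus $s=(1-r^2(1+x+x^2))/x$ is a polynomial with the required properties. ∎

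Let $f,b\in F_{n,d}$ be nonzero. Put $\tau=b/f$ and $\mathcal S_j=f^{-j}\Sigma_{n,jd}$. These convex cones of rational functions satisfy $\mathcal S_j\subseteq\mathcal S_{j+2}$ and $\mathcal S_i\mathcal S_j\subseteq\mathcal S_{i+j}$. For each polynomial $r$ we have $r(\tau)^2\in\mathcal S_{2\deg r}$. The power $f^k$ is a sum of squares exactly when $1\in\mathcal S_k$.

**Lemma 10.** *Let $1\le\mu\le m$ be integers with $m$ even, and let $\kappa>0$. Suppose that $b^{m-\mu}(\kappa^\mu f^\mu-b^\mu)$ is a sum of squares. If a polynomial $s$ is nonnegative on $(-\infty,\kappa]$, then $s(\tau)\in\mathcal S_j$ for every even $j\ge\deg s+m$.*

*Proof.* The polynomial
$$w^{m-1}(w-1)-\frac{w^\mu-1}{\mu}=(w-1)\Big(w^{m-1}-\frac{1+w+\dots+w^{\mu-1}}{\mu}\Big)$$
is nonnegative. This follows from the left side for $w\le0$ and from the right side for $w\ge0$. Write it as a sum of squares, substitute $w=\kappa f/b$, and multiply by $b^m$. We find that $f^{m-1}(\kappa f-b)$ is a sum of squares, that is, $\kappa-\tau\in\mathcal S_m$. Finally, $s(y)=s_0+(\kappa-y)s_1$ with sums of squares $s_0,s_1$ of degree at most $\deg s$. ∎

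**Proposition 11.** *Let $l$ be odd, $m$ even, $1\le\mu\le m$, and $\gamma,\kappa\ge1$. Suppose that*
$$b^l,\qquad f^l+\gamma b^l,\qquad b^{2l}f,\qquad b^{m-\mu}(\kappa^\mu f^\mu-b^\mu)$$
*are sums of squares. Then $f^k$ is a sum of squares for all $k\ge C(l,m,\gamma)\sqrt\kappa$.*

*Proof.* Use (2.2) with $y=\gamma^{1/l}\tau$ and $L=\gamma^{1/l}\kappa$. The first three hypotheses give $y^l,1+y^l\in\mathcal S_l$ and $y^{2l}\in\mathcal S_{2l+1}$. By Lemma 10, all three terms of (2.2) lie in $\mathcal S_k$ for the odd number $k=2\deg r+2l+m+1$. Larger odd exponents follow, and even exponents are trivial. ∎

## 3. Ternary sextics

In Subsections 3.1–3.3 we fix $P\in\Delta_{3,6}$ with $\delta(P)\ge9$ and prove Theorem 1.

### 3.1. Real zeros and cubics through them

By [BKR, Lemmas 20 and 21], $P$ is irreducible over $\mathbb C$ and its real zeros have multiplicity two. After a rotation, they all lie in the chart $X_3=1$. By the Morse lemma with parameters, there are real analytic coordinates at the $i$-th zero in which
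$$P=u^2+v^{2\delta_i}.$$

Let $e=(e_i)$ with $0\le e_i\le\delta_i$, and put $|e|=\sum e_i$. Let $V_e$ be the space of cubics $G$ such that $G(0,v)=O(v^{e_i})$ at the $i$-th zero for every $i$. Such a cubic vanishes to order at least $e_i$ on each of the two branches $u=\pm\sqrt{-1}\,v^{\delta_i}$.

**Lemma 12.** *The $|e|$ linear conditions defining $V_e$ are independent.*

*Proof.* It suffices to take $e_i=\delta_i$ for all $i$. If $\delta(P)=10$, a nonzero element of $V_e$ would meet the irreducible sextic with total multiplicity at least $20$. If $\delta(P)=9$ and $\dim V_e\ge2$, a nonzero element of $V_e\otimes\mathbb C$ would pass through a further point of the sextic, giving multiplicity at least $19$. Both contradict Bézout's theorem. ∎

### 3.2. The lower bound

Take $e_i=\delta_i$ for all $i$, except that $e_1=\delta_1-1$ if $\delta(P)=10$. Then $|e|=9$, and $V_e$ is spanned by one cubic $G_0$. Fix a complement $W$ of $V_e$ in $F_{3,3}$.

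The curve $G_0=0$ may be singular, and restricting to it does not in general give the right exponent. We therefore deform it along with $f_\varepsilon=P+\varepsilon\sigma$.

**Step 1: the moving cubic.** Consider a zero with $e_i\ge1$, and drop the index $i$. Let $\alpha$ be the coefficient of $v^e$ in $G_0(0,v)$, and let $\alpha'=\partial_uG_0(0,0)$. Since $2\sum e_i=18$, Bézout's theorem shows that $G_0$ has order exactly $e$ on each branch. So one of two cases occurs:

- **(A)** $\alpha\ne0$, and either $e=\delta-1$ or $\alpha'=0$;
- **(B)** $\alpha'\ne0$ and $e=\delta$.

In case (A) put $g(V)=\alpha\prod_{j=1}^e(V-j)-\alpha V^e$. In case (B) put $g=0$. In both cases $\deg g<e$. Let $\rho=\varepsilon^{1/(2\delta)}$.

By Lemma 12 there is a unique $D_\varepsilon\in W$ that satisfies
$$D_\varepsilon(0,v)\equiv\rho^eg(v/\rho)\pmod{v^e}$$
at all these zeros simultaneously. It tends to $0$ with $\varepsilon$. Choose a real cubic $G_\varepsilon=G_0+D_\varepsilon+O(\varepsilon)$ that defines a smooth curve $E_\varepsilon$.

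Substitute $u=\rho^\delta U$ and $v=\rho V$. As $\varepsilon\to0$ we have, locally uniformly on $\mathbb C^2$,
$$\rho^{-2\delta}f_\varepsilon\to U^2+V^{2\delta}+\sigma_0,\qquad
\rho^{-e}G_\varepsilon\to\begin{cases}\alpha\prod_{j=1}^e(V-j)&\text{in case (A)},\\ \alpha V^\delta+\alpha'U&\text{in case (B)}.\end{cases}\tag{3.1}$$
Here $\sigma_0>0$ is the value of $\sigma$ at the zero.

**Step 2: its periods.** Equip $E_\varepsilon$ with the residue differential $\omega=dx_1/\partial_{x_2}G_\varepsilon$. We claim that the corresponding number $\lambda=\lambda_\varepsilon$ is bounded below.

A point $x\in E_\varepsilon$ lies in the closed unit polydisc of one of the three standard charts. There the vector field dual to $\omega$ is $\pm(\partial_2G_\varepsilon,-\partial_1G_\varepsilon)$. On the polydisc of radius two, this field and its derivative are bounded by a constant $K$ independent of $\varepsilon$.

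If $\lambda<1/K$, the closed orbit $z(t)=x+it$, $0\le t\le\lambda$, stays in that polydisc. We have $|z''|\le K|z'|$ and $\int_0^\lambda z'\,dt=0$. Hence $\max|z'|\le K\lambda\max|z'|$, which is impossible. So $\lambda_\varepsilon\ge1/K$.

**Step 3: the zeros of $f_\varepsilon$ on $E_\varepsilon$.** In the coordinates $(u,v)$, the form $\omega$ is a fixed real analytic unit times $du/\partial_vG_\varepsilon=-dv/\partial_uG_\varepsilon$.

In case (A), by (3.1), $E_\varepsilon$ contains $e$ graphs $V=j+o(1)$ over a large fixed disc in the $U$-plane. On the $j$-th graph, $f_\varepsilon$ has two conjugate zeros, tending to $U=\pm i\sqrt{j^{2\delta}+\sigma_0}$. Moreover
$$\omega=\rho^{\delta-e+1}(c_j+o(1))\,dU,\qquad c_j\in\mathbb R\setminus\{0\}.$$
The primitive of $\omega$ vanishing at $U=0$ is real on the real axis and is asymptotically linear. So these two zeros have the form $x\pm iy$, where $x$ is a real point of the graph with $U=o(1)$, and $0<y=O(\rho^{\delta-e+1})$.

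In case (B), $E_\varepsilon$ contains a graph over a large fixed disc in the $V$-plane. On it,
$$\rho^{-2\delta}f_\varepsilon\to\big(1+(\alpha/\alpha')^2\big)V^{2\delta}+\sigma_0,\qquad\omega=\rho\,(c_0+o(1))\,dV,$$
with $c_0$ real and nonzero. In the same way we get $e$ pairs of zeros $x\pm iy$, where $x$ is real with $V=O(1)$, and $0<y=O(\rho)$.

Altogether we have found nine pairs $x_j\pm iy_j$, hence all $18$ zeros. By the choice of $e$,
$$\sum_{j=1}^9y_j\ \le\ C\sum_{i:\,e_i\ge1}\varepsilon^{(\delta_i-e_i+1)/(2\delta_i)}\ \le\ C\varepsilon^{1/\mu}.\tag{3.2}$$

**Step 4: the torsion class is nonzero.** Suppose that $\sum[x_j]\sim3\mathcal H$ along a sequence $\varepsilon\to0$. Then a real cubic $H_\varepsilon$ cuts out $\sum[x_j]$ on $E_\varepsilon$. After subtracting a multiple of $G_\varepsilon$ and scaling, we may assume that $H_\varepsilon\in W$ has norm one. Let $H_0\in W\setminus\{0\}$ be a limit point.

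In case (A), the $e$ points $x_j$ near the zero have $u=O(\rho^\delta)$, and their $v$-coordinates are $\rho(1+o(1)),\dots,\rho(e+o(1))$. At these values of $v$ we have $H_\varepsilon(0,v)=O(\rho^\delta)$. The divided differences of order less than $e$ are therefore $O(\rho^{\delta-e+1})$. Passing to the limit gives $H_0(0,v)=O(v^e)$.

In case (B), $E_\varepsilon$ is near the zero a graph $u=\psi_\varepsilon(v)$ over a fixed disc, and $\psi_\varepsilon\to\psi_0=O(v^e)$. The function $H_\varepsilon(\psi_\varepsilon(v),v)$ has $e$ zeros, counted with multiplicity, that tend to $0$. Hence $H_0(\psi_0(v),v)=O(v^e)$, and again $H_0(0,v)=O(v^e)$.

Thus $H_0\in V_e\cap W=0$, a contradiction.

**Conclusion.** For $\varepsilon$ below some $\varepsilon_0>0$, Step 4 allows us to apply (2.1). If $f_\varepsilon^k$ is a sum of squares with $k$ odd, then Step 2 and (3.2) give $k\varepsilon^{1/\mu}\ge c$. Hence $\beta_k(P)\ge\min(\varepsilon_0,c^\mu k^{-\mu})$, which proves the lower bound. ∎

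### 3.3. The upper bound

We verify the hypotheses of Proposition 11 for $f=P+\varepsilon\sigma$, with $\kappa$ of order $\varepsilon^{-2/\mu}$. The form $b$ will share most of the zeros of $P$.

This time choose $e$ with $|e|=8$, as follows:

- if $\delta(P)=9$, lower $\delta_1$ by one;
- if $\delta(P)=10$ and $\delta_1\le2\delta_2$, lower both $\delta_1$ and $\delta_2$ by one;
- otherwise, lower $\delta_1$ by two.

In each case $\mu(\delta_i-e_i)\le2\delta_i$ for all $i$. Equivalently,
$$(\mu-2)(\delta_i-e_i)\le2e_i.\tag{3.3}$$
Let $H_1,H_2$ be a basis of $V_e$, and put $b=P+H_1^2+H_2^2$.

**Step 1: a weak del Pezzo surface.** At the $i$-th zero, blow up the real double point of the sextic and of its successive strict transforms, $e_i$ times in all. Call the resulting surface $X$. The strict transform $\Gamma\in|-2K_X|$ is irreducible and $\Gamma^2=4$. So $-K_X$ is nef and big.

Let $X\to Y$ be the anticanonical model [D, Chapter 8]. This map contracts exactly the $(-2)$-curves, and $-K_X$ is the pullback of an ample line bundle $\mathcal L$. It is an isomorphism near $\Gamma$, because $\Gamma$ is disjoint from the $(-2)$-curves.

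Every divisor class on $X_{\mathbb C}$ contains a real divisor, so every $(-2)$-curve is real. The class of such a curve is not divisible by two in the unimodular lattice $\operatorname{Pic}X$. It therefore has odd intersection with some real divisor, and the curve has a real point. Hence $X(\mathbb R)\to Y(\mathbb R)$ is onto.

We identify sections of $\mathcal L^j$ with the forms of degree $3j$ that they induce. Then $P$ is a nonnegative section of $\mathcal L^2$. It has one real zero for each $i$ with $e_i<\delta_i$, namely the smooth point $U=v=0$ in the chart $u=Uv^{e_i}$. By Lemma 12, the sections $H_1,H_2$ do not both vanish there. So $b$ is strictly positive on $Y(\mathbb R)$. Near such a zero, up to units,
$$P/b=U^2+v^{2(\delta_i-e_i)},\qquad b/\sigma=v^{2e_i}.\tag{3.4}$$

**Step 2: the first three hypotheses.** Let $A$ be the coordinate ring of the affine surface $Y\setminus\{b=0\}$. By Theorem 6(b), $t=P/b$ is a sum of squares in $A$. Thus $b^lP$ is a sum of squares for all large odd $l$.

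Choose an odd $l_0$ so large that the section ring of $\mathcal L^{l_0}$ is generated in degree one. Let $\sigma_1$ be the sum of the squares of a basis of $H^0(\mathcal L^{l_0})$. Then $\sigma_1^N$ is interior to the cone of sums of squares in $H^0(\mathcal L^{2Nl_0})$.

Write $b^{l_0}=b'+\eta\sigma_1$, with $\eta>0$ so small that $b'$ is strictly positive on $Y(\mathbb R)$. Take $N$ large and odd, and put $l=Nl_0$. By Theorem 6(a) and Lemma 5, $b^l-2^{1-N}\eta^N\sigma_1^N$ is a sum of squares. So $b^l$ is interior to the same cone, and $P^l+\gamma b^l$ is a sum of squares for some $\gamma\ge1$.

By Lemma 5, $f^l+\gamma b^l$ is then a sum of squares. So is $b^{2l}f=b^l\cdot b^lP+\varepsilon b^{2l}\sigma$. Neither $l$ nor $\gamma$ depends on $\varepsilon$.

**Step 3: the fourth hypothesis.** Let $B\supseteq A$ be the ring of all fractions $H/b^j$ with $H\in F_{3,6j}$. Write $g\preceq h$ if $h-g$ is a sum of squares in $B$. Put $\xi=\sigma/b\in B$. We have $t\succeq0$. We also have $\xi\succeq0$ and $1\preceq C\xi^2$, since $\sigma b^l$ and $C\sigma^2-b^2$ are sums of squares. We claim that
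$$1\preceq C\,t^{\mu-2}\xi^2.\tag{3.5}$$

The function $1/\xi$ is regular on $Y$ at the finitely many real zeros of $t$. So $1/\xi=a_1/g$ with $a_1,g\in A$, where $g$ does not vanish at these zeros. Multiply $a_1$ and $g$ by an inverse of $g$ modulo a high power of the ideal of these points. Then $a_0=1-g$ vanishes there to high order, and $1=a_0+a_1\xi$.

By (3.3) and (3.4), both $a_0^2$ and $a_1^2$ are at most $Ct^{\mu-2}$ near the zeros. By compactness this holds on all of $Y(\mathbb R)$. After enlarging $C$, the functions $Ct^{\mu-2}-a_i^2$ can vanish on $Y(\mathbb R)$ only at zeros of $t$. Theorem 6(b) gives $a_i^2\preceq Ct^{\mu-2}$. Therefore
$$1=(a_0+a_1\xi)^2\preceq2a_0^2+2a_1^2\xi^2\preceq Ct^{\mu-2}(1+\xi^2)\preceq C't^{\mu-2}\xi^2,$$
which proves (3.5).

The binomial formula now yields
$$(f/b)^\mu=(t+\varepsilon\xi)^\mu\succeq\varepsilon^2t^{\mu-2}\xi^2\succeq\varepsilon^2/C.$$
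The denominators in these sums of squares do not depend on $\varepsilon$. Clearing them gives the fourth hypothesis, with a fixed even $m$ and $\kappa=(C/\varepsilon^2)^{1/\mu}$.

By Proposition 11, $(P+\varepsilon\sigma)^k$ is a sum of squares whenever $0<\varepsilon\le1$ and $k\ge C\varepsilon^{-1/\mu}$. This gives the upper bound for large $k$, and the remaining $k$ are absorbed in the constant. Theorem 1 is proved. ∎

For Corollary 2, the invariants of $R$, $M$ and $T$ are given in [BKR, Subsection 3.5 and Section 6]. The form $S=X_1^4X_2^2+X_2^4X_3^2+X_3^4X_1^2-3X_1^2X_2^2X_3^2$ has four nondegenerate zeros $[\pm1:\pm1:1]$. At each of the three coordinate points it has normal form $u^2+v^4$.

### 3.4. The Motzkin family

The direction of the perturbation matters. Consider the family $M_a=M+(3-a)X_1^2X_2^2X_3^2$ of [BKR, Section 6]. For odd $k$, let $a_k$ be the largest $a$ for which $M_a^k$ is a sum of squares. It is asked there whether these thresholds tend to $3$. The classification in [B+] implies that they do, and we can give the rate.

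**Proposition 13.** *We have $ck^{-2}\le3-a_k\le Ck^{-2}$ for all odd $k$.*

*Proof.* The monomials $(x,y,z,w)=(X_1^2X_2,X_1X_2^2,X_3^3,X_1X_2X_3)$ parametrize the surface $Y:\ xyz=w^3$. On $Y(\mathbb R)$, the form $M=x^2+y^2+z^2-3w^2$ is nonnegative and vanishes at four smooth points. Let $f=M+\varepsilon w^2$ with $0<\varepsilon\le1$, and let $b=x^2+y^2+z^2+w^2$.

By Theorem 6(b), $b^lM$ is a sum of squares for some odd $l$. As a form in $x,y,z,w$, the power $b^l$ is interior to $\Sigma_{4,2l}$. So $f^l+\gamma b^l$ is a sum of squares for a fixed $\gamma$. With $\kappa=4/\varepsilon$ we have $\kappa f-b=(\kappa-1)M$. Proposition 11, with $\mu=1$ and $m=l+1$, gives the upper bound.

Conversely, suppose that $f^k=\sum H_i^2$. The $H_i$ are supported in half the Newton polygon of $f^k$. Since lattice polygons are normal, they are forms of degree $k$ in $x,y,z,w$, and the identity holds on $Y$. Restrict it to the plane $x+y+z+w=0$, which cuts out the smooth cubic $xyz+(x+y+z)^3=0$.

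On this plane $M$ is an indefinite quadratic form, so it is not a square on the cubic. Its zeros on the cubic are $[1:1:-1]$ and its permutations, each of order two. Corollary 8 gives the lower bound. ∎

## 4. $n$-variate forms

Constants in this section depend only on $n$ and $d$, unless indicated. We may assume $d\ge4$.

### 4.1. A uniform multiplier estimate

Fang and Fawzi [FF] proved the next statement with exponent $2$ in place of $5/2$. That exponent would cost a logarithm in Theorem 3. Our proof localizes in the manner of Fefferman and Phong [FP], and then approximates smooth squares by polynomial ones, as in [BR].

**Proposition 14.** *There is $C$ such that, with $\gamma_j=C(j+1)^{-5/2}$, the form $\sigma^j(P+\gamma_j\sigma)$ is a sum of squares for all $j\ge0$ and all $P\in P_{n,d}$ with $\|P\|\le1$.*

*Proof.* Since $\sigma$ is interior to $\Sigma_{n,d}$, we may assume that $j$ is large. Put $h=j^{-5/6}$. For $|x_0|\le2$, Taylor expansion gives
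$$P(x_0+hy)=Q(y)+h^3Z(y),$$
where $Q$ has degree at most two, and $Q,Z$ have bounded coefficients. Let $|Z|\le C_0$ on the ball $|y|^2\le4n$. Then $Q+C_0h^3\ge0$ on this ball.

By the S-lemma [PT], a quadratic polynomial that is nonnegative on this ball equals $\sum_{i=0}^n\ell_i^2+a(4n-|y|^2)$, with affine $\ell_i$ and $a\ge0$. Hence
$$P(x_0+hy)+(2C_0+1)h^3=\sum_{i=0}^n\ell_i(y)^2+a(4n-|y|^2)+h^3(Z(y)+C_0+1).$$
All terms on the right are nonnegative on the ball, so $a$ and the $\ell_i$ are bounded. On $|y|^2\le n$, each term is the square of a smooth function whose derivatives of every fixed order are uniformly bounded.

Choose a smooth $\chi$, supported in $|y|^2\le n$, with $\sum_{z\in\mathbb Z^n}\chi(y-z)^2=1$. Multiply the identity at $x_0=hz$ by $\chi(x/h-z)^2$, and sum over those $z$ for which the support meets the unit ball. On the unit ball we obtain
$$P+(2C_0+1)h^3=\sum g_i^2,$$
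with $O(h^{-n})$ smooth compactly supported functions satisfying $\|g_i\|_{C^\nu}\le C_\nu h^{-\nu}$ for every $\nu$.

By Jackson's theorem, there are polynomials $p_i$ of degree at most $j$ with $|g_i-p_i|\le C_\nu(jh)^{-\nu}=C_\nu j^{-\nu/6}$ on the unit ball. Thus
$$D=P+(2C_0+1)h^3-\sum p_i^2$$
has degree at most $2j$, and its maximum modulus on the sphere decays faster than any power of $j$.

Let $Y_1,\dots,Y_N$ be an orthonormal basis of the polynomial functions of degree at most $2j$ on the sphere, for the invariant probability measure. Then $N=O(j^n)$, and $\sum Y_i^2=N$ by rotation invariance. Write $D=\sum d_iY_i$. For large $j$ we have $N\sum d_i^2\le h^6$. By Lagrange's identity, $h^6-D^2$ is then a sum of squares on the sphere. So is
$$2h^3(h^3+D)=(h^3+D)^2+(h^6-D^2).$$

Hence $P+(2C_0+2)h^3$ is, on the sphere, a sum of squares of polynomials of degree at most $2j$. Averaging over $X\mapsto-X$, we may take each of them even or odd. Homogenizing shows that $|X|^{4j-d}\big(P+(2C_0+2)j^{-5/2}\sigma\big)$ is a sum of squares. It remains to multiply by a power of $|X|^2$. ∎

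### 4.2. Proof of Theorem 3

Scale so that $\varepsilon=\min P\le\max P=1$ on the sphere. We use Subsection 2.3 with $f=P$, $b=\sigma$ and $\kappa=2/\varepsilon$. By Proposition 14,
$$\tau^j(1+\gamma_j\tau)\in\mathcal S_{j+1}\qquad(j\geq0),$$
and clearly $\tau^{j+1}\in\mathcal S_{j+1}$.

Choose an even $J=O(\kappa^{2/5})$ with $\gamma_J\le\varepsilon/2$. Proposition 14, applied to $P-\varepsilon\sigma$, shows that $\sigma^J(\kappa P-\sigma)$ is a sum of squares. Hence $\tau^J\in\mathcal S_{J+1}$, and Lemma 10 applies with $\mu=1$ and $m=J+2$.

For even $j<J$, take $r_j,s_j$ from Lemma 9 with $l=1$ and $L=\max(1,\gamma_j\kappa)$. Evaluate (2.2) at $y=\gamma_j\tau$ and multiply by $\tau^j$:
$$\tau^j=r_j(y)^2\,\tau^j(1+\gamma_j\tau)+\gamma_j^2\,r_j(y)^2\,\tau^{j+2}+\gamma_j\,s_j(y)\,\tau^{j+1}.$$
Put $k_J=2J+5$ and $k_j=k_{j+2}+2\deg r_j$. The first and third terms lie in $\mathcal S_{k_j}$. By descending induction, $\tau^j\in\mathcal S_{k_j}$ for every even $j\le J$. In particular $1\in\mathcal S_{k_0}$, where $k_0$ is odd and
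$$k_0\le C(J+1)+C\sqrt\kappa\sum_{j\ge0}(j+1)^{-5/4}\le C\sqrt\kappa.$$
This proves the first assertion. The bound on $\beta_k$ follows by applying it to $P+\varepsilon\sigma$.

For optimality, take $E$ as in Subsection 2.2 with connected real locus: a plane cubic if $d\ge6$, and an intersection of two quadrics if $d=4$. Choose distinct real points $x_j$ such that $\frac d2\mathcal H-\sum[x_j]$ has order two. There is a form $F$ of degree $d$, nonnegative on $E(\mathbb R)$, with divisor $2\sum[x_j]$. It is not a square on $E$.

We extend $F$ to a nonnegative form, as in [B+]. A nontrivial line bundle of degree zero on $E$ has no first cohomology. So the $x_j$ impose independent conditions on forms of any degree at least $d/2$. By adding a combination of the equations $G_i$ of $E$, we can therefore make $F$ singular at every $x_j$. For large $t$, the form
$$P=F+t\sum G_i^2\,|X|^{d-2\deg G_i}$$
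has nondegenerate minima at the $x_j$, and by compactness it is positive elsewhere. Regard $P$ as a form in $n$ variables. Corollary 8, with $G=\sigma$, gives $\beta_k(P)\ge ck^{-2}$. ∎

## 5. Strict growth of $\Sigma_{n,d}(k)$

*Proof of Theorem 4.* Adding variables does not change whether $P^k$ is a sum of squares. Neither does multiplying $P$ by $X_1^2$. So let $(n,d)$ be $(3,6)$ or $(4,4)$.

Let $E=\{G_1=\dots=G_{n-2}=0\}$, with $\deg G_i=d/2$, be a curve as in Subsection 2.2 with connected real locus. After scaling $\omega$, its period lattice is generated by $1$ and $(1+i\lambda)/2$. Choose real points $x_j$ such that $\sum[x_j]-\frac d2\mathcal H$ is the class of $1/2$. Choose $y_j>0$ with $\sum y_j=\lambda/(2k)$. Let $F$ be a form of degree $d$, positive on $E(\mathbb R)$, whose zeros on $E$ are $x_j\pm iy_j$.

The class of $k\sum[x_j+iy_j]-\frac{kd}2\mathcal H$ is represented by $(k+i\lambda)/2\in\Lambda$. So $F^k=H\bar H$ is a sum of two squares on $E$. By (2.1), $F^{k-2}$ is not a sum of squares on $E$. By closedness, neither is $(F+\eta\sigma)^{k-2}$ for a small fixed $\eta>0$. Thus
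$$P_s=F+\eta\sigma+s^{-2}\sum G_i^2\ \notin\ \Sigma_{n,d}(k-2)\qquad\text{for all }s\ne0.$$

It remains to show that $P_s^k$ is a sum of squares for small $s$. Introduce variables $z_i$ of degree $d/2$, and consider the graded rings
$$A_s=\mathbb R[X,z]/(G_1-sz_1,\dots,G_{n-2}-sz_{n-2}).$$
They are complete intersections with the same Hilbert function. In any fixed degree, a monomial basis of $A_0$ remains a basis of $A_s$ for small $s$, and the structure constants vary continuously.

Let $b=\eta\sigma+\sum z_i^2$. In $A_0$, the element $F^k$ is a sum of squares and $b^k$ has a positive definite Gram matrix. By Lemma 5, $(F+b)^k$ has a positive definite Gram matrix as well. The Gram map onto $(A_0)_{kd}$ is surjective, so $(F+b)^k$ also has such a matrix in $A_s$ for small $s$. For $s\ne0$ we have $A_s=\mathbb R[X]$ and $F+b=P_s$. ∎

## 6. Further remarks and questions

Theorem 1 determines the order of $\beta_k(P)$, but not a leading constant. Does $k^\mu\beta_k(P)$ converge? Proposition 7 suggests that a limit would involve elliptic periods.

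Theorem 3 settles the worst case for every $(n,d)$. We have not determined the order for an arbitrary individual stubborn form beyond ternary sextics. In particular, can $\beta_k(P)$ be positive for all odd $k$ and yet decay faster than every power of $k$?
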